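\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\RW}{\mathcal{RW}}
\newcommand{\scrA}{\mathscr{A}}
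\newcommand{\scrB}{\mathscr{B}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\pseu}{pseu}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\mf}{mf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dgend}{end}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\LGr}{LGr}
\DeclareMathOperator{\CZ}{CZ}
\DeclareMathOperator*{\colim}{colim}

\title{Cluster categories as invariants of contact links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Rabinowitz Fukaya category of a Weinstein filling of the link of an isolated Gorenstein terminal singularity does not depend on the filling. For the double suspension of any isolated hypersurface singularity in at least two variables, it is the cluster category of the Fukaya--Seidel category. In particular, the mirror symmetry theorem of Lekili and Ueda for double suspensions of Brieskorn--Pham polynomials holds for every Weinstein filling of the Brieskorn manifold.
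\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\bfw=x_1^{p_1}+\cdots+x_n^{p_n}$ with $n\ge2$ and $p_i\ge2$, let $M$ be the Milnor fiber of $\bfw+z^2+w^2$, and set
\begin{align}
G\coloneqq\{(t_1,\ldots,t_n)\in\Gm^n\mid t_1^{p_1}=\cdots=t_n^{p_n},\ t_1\cdots t_n=1\}.
\end{align}
Lekili and Ueda \cite{LU} prove equivalences
\begin{align}\label{eq:LU}
\RW(M)\simeq C_n(\cF(\bfw))\simeq\mf([\bA^n/G],\bfw)
\end{align}
between the Rabinowitz Fukaya category of $M$, the $n$-cluster category of the Fukaya--Seidel category of $\bfw$, and the category of $G$-equivariant matrix factorizations. For $n=2$, the last is the stable category of the Grassmannian cluster category of \cite{JKS}.

\subsection{}
The proof of \eqref{eq:LU} uses the vanishing cycles in $M$ and their Koszul duals. We show that the resulting category depends only on the contact boundary of $M$, and that the first equivalence needs no assumption on the singularity.

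\begin{theorem}\label{th:cluster}
Let $f\colon(\bC^n,0)\to(\bC,0)$ have an isolated critical point, with $n\ge2$. For every Weinstein filling $V$ of the link of $f+z^2+w^2$, there is an equivalence
\begin{align}
\RW(V)\simeq C_n(\cF(f)).
\end{align}
\end{theorem}

\subsection{}
The independence of the filling holds for a class of contact manifolds which we call \emph{uniformly index-definite} (Definition \ref{df:definite}). For a dg algebra $B$ with finite-dimensional cohomology, write $\sing B\coloneqq\pseu B/\perf B$, where $\pseu B$ consists of the modules with finite-dimensional cohomology.

\begin{theorem}\label{th:invariance}
Let $\Sigma$ be a uniformly index-definite contact manifold. There is a dg algebra $B$ with finite-dimensional cohomology such that
\begin{align}
\RW(V)\simeq\sing B
\end{align}
for every graded Weinstein filling $V$ of $\Sigma$. This applies to all Weinstein fillings of the link of any isolated Gorenstein terminal singularity of dimension at least three.
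\end{theorem}

The algebra $B$ is the endomorphism algebra of the linking disks to a page of an open book on $\Sigma$.

\subsection{}
Let $\cP(V)$ be the full subcategory of the wrapped Fukaya category $\cW(V)$ consisting of the objects $Y$ such that $\Hom^*(X,Y)$ is finite-dimensional for all $X$. In an arbitrary filling, it takes the place of the compact Fukaya category.

\begin{corollary}\label{cr:mirror}
\begin{enumerate}
\item For every Weinstein filling $V$ of the link of $\bfw+z^2+w^2$, one has
\[
\cW(V)/\cP(V)\simeq\RW(V)\simeq\mf([\bA^n/G],\bfw).
\]
\item If $\bfW=x_1^{p_1}+\cdots+x_{n+2}^{p_{n+2}}$ defines a terminal singularity, then for every Weinstein filling $V$ of its link one has
\[
\cW(V)/\cP(V)\simeq\RW(V)\simeq\mf([\bA^{n+2}/H],\bfW-x_1\cdots x_{n+2}),
\]
where $H\coloneqq\{t\in\Gm^{n+2}\mid t_1^{p_1}=\cdots=t_{n+2}^{p_{n+2}}=t_1\cdots t_{n+2}\}$.
\end{enumerate}
\end{corollary}

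The proof of (1) works for the double suspension of the transpose of any invertible polynomial satisfying Berglund--H\"ubsch homological mirror symmetry.

\subsection{}
It is natural to ask whether the boundary also determines $\cW(V)$. This is true for the ordinary double point, and false in the generality of Theorem \ref{th:invariance}.

\begin{theorem}\label{th:wrapped}
\begin{enumerate}
\item For $d\ge3$, every Weinstein filling $V$ of the unit cotangent bundle of $S^d$ satisfies $\cW(V)\simeq\cW(T^*S^d)$.
\item The Milnor fibers of $x^2+y^9+z^{18}$ and $x^3+y^5+z^{15}$ are graded fillings of the same uniformly index-definite contact manifold. Their Rabinowitz Fukaya categories are equivalent, and their wrapped Fukaya categories are not.
\end{enumerate}
\end{theorem}

We leave this question open for other terminal singularities. We also do not treat Liouville fillings which are not Weinstein.

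\subsection{}
Under index conditions, Rabinowitz Floer \emph{homology} is known to be independent of the filling \cite{CFO,CO}; see \cite{BKK} for a Legendrian version, and \cite{La} for positive symplectic homology. We take the neck-stretching argument of Section \ref{sc:independence} from \cite{CO,La}. The additional difficulty for categories is that the objects of $\RW(V)$ are Lagrangians in $V$, and one has to show that an unknown filling contains enough of them. We do this by combining \cite{Ef,GGV,GPS2} with an algebraization argument (Lemma \ref{lm:algebraization}).

For the Milnor fiber itself, the relation with Calabi--Yau completions is proved in \cite{LU1} for simple singularities and in \cite{Li} for double suspensions of Brieskorn--Pham polynomials. Descriptions by Koszul duality for plumbings are given in \cite{BJK,GG}.

\subsection{}
Section \ref{sc:definite} identifies $\RW(V)$ with the singularity category of the algebra of linking disks, and Section \ref{sc:independence} shows that this algebra does not depend on $V$. Section \ref{sc:terminal} verifies the hypotheses for terminal singularities, which completes the proof of Theorem \ref{th:invariance}. Theorem \ref{th:cluster} and Corollary \ref{cr:mirror} are proved in Section \ref{sc:suspension}, and Theorem \ref{th:wrapped} in Section \ref{sc:wrapped}.

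\subsection{}
The coefficient field $\bfk$ is algebraically closed of characteristic zero. Categories, including quotients, are completed under cones and direct summands. We write $\hom$ for derived morphism complexes, $\Hom^*$ for their cohomology, and $(-)^\vee$ for the linear dual. Tensor products, limits and colimits are derived. Lagrangians are exact, graded and spin.

A \emph{grading} of a contact manifold $(\Sigma,\xi)$ is a homotopy class of trivializations of $\det_\bC\xi$, and a \emph{graded filling} is a filling $V$ together with an extension to $\det_\bC TV$. If $V$ is Weinstein of dimension $2d\ge6$, then a unique extension exists, since $H^1(V,\Sigma;\bZ)=H^2(V,\Sigma;\bZ)=0$.

For a graded Weinstein domain $V$ of dimension $2d$, the category $\cW(V)$ is smooth and $d$-Calabi--Yau, and its Hochschild cohomology is $SH^*(V)$ \cite{Ga}. By \cite[Theorem 1.1]{GGV}, $\RW(V)$ is the algebraizable formal punctured neighborhood of infinity of $\cW(V)$ in the sense of \cite{Ef}. The functor $\cW(V)\to\RW(V)$ kills $\cP(V)$, its image split-generates, and there are exact triangles
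\begin{align}\label{eq:triangle}
\hom_\cW(Y,X)^\vee[-d]\to\hom_\cW(X,Y)\to\hom_{\RW}(X,Y).
\end{align}

\section{Index-definite contact manifolds}\label{sc:definite}

Let $(\Sigma,\xi)$ be a closed connected graded contact manifold of dimension $2d-1\ge3$. The grading gives a squared phase function $\vartheta\colon\LGr(\xi)\to\bR/\bZ$. The \emph{rotation} $\rot$ of a path of Lagrangian subspaces is the total change of $\vartheta$ along it. Auxiliary choices affect it by a uniformly bounded amount. We use the following standard property of the Maslov index:
\begin{itemize}
\item[($*$)] If $g_t$ is a path of conformally symplectic isomorphisms out of a fixed vector space, then the rotations of $g_t\ell$ and $g_t\ell'$, for any Lagrangian subspaces $\ell$ and $\ell'$, differ by at most a constant depending only on the dimension.
\end{itemize}
The \emph{degree} of a nondegenerate closed Reeb orbit is $|\gamma|\coloneqq\CZ(\gamma)+d-3$.

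\begin{definition}\label{df:definite}
We call $\Sigma$ \emph{uniformly index-definite} of sign $\eps\in\{\pm1\}$ if the following hold:
\begin{itemize}
\item[(a)] The Reeb flow $\psi_t$ of some contact form satisfies $\eps\rot(d\psi_t\ell)_{0\le t\le T}\to+\infty$ as $T\to\infty$, uniformly in $\ell\in\LGr(\xi)$.
\item[(b)] There is a contact form $\alpha_1$ such that, for every $T$, some nondegenerate contact form $\alpha\le\alpha_1$ satisfies $\eps|\gamma|>0$ for all its closed Reeb orbits $\gamma$ of period at most $T$.
\end{itemize}
\end{definition}

For $\eps=1$ and simply connected $\Sigma$, condition (b) is a form of asymptotic dynamical convexity \cite{La}. It persists when $\alpha_1$ is multiplied by a positive constant.

We call a complex $Y$ \emph{$\eps$-finite} if $\bigoplus_{\eps i\ge c}H^i(Y)$ is finite-dimensional for every $c\in\bZ$.

Let $E$ be a dg algebra, let $D\in\perf E$, and set $B\coloneqq\dgend D$. The functor $\rho\coloneqq\hom(D,-)$ from $E$-modules to $B$-modules has fully faithful left and right adjoints
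\begin{align}
N\mapsto N_!\coloneqq N\otimes_B\hom(E,D),\qquad
N\mapsto N_*\coloneqq\hom_B(\hom(D,E),N).
\end{align}
For $C\in\thick D$, we write
\[
N(C)\coloneqq\hom_B(\rho C,N)\simeq N\otimes_B\hom(C,D).
\]

\begin{lemma}\label{lm:algebraization}
Assume that $E$ is smooth, that $N_!$ is $\eps$-finite, and that $E$ and $N_*$ are $(-\eps)$-finite. Then $N$ is a direct summand of $\rho X$ for some $X\in\perf E$.
\end{lemma}

\begin{proof}
Consider the evaluation map
\begin{align}\label{eq:ev}
N_*\otimes_E\hom_E(Y,E)\to\hom_E(Y,N_*).
\end{align}
Let $U$ be the complex underlying $N_!$. If $Z$ is $(-\eps)$-finite, then $Z\otimes_\bfk U^\vee\to\hom_\bfk(U,Z)$ is a quasi-isomorphism, since only finitely many pairs of cohomology groups contribute in each degree. Taking $Z=E$ and $Z=N_*$ shows that \eqref{eq:ev} is a quasi-isomorphism for $Y=U\otimes_\bfk E$. As $E$ is smooth, $N_!$ lies in $\thick(U\otimes_\bfk E)$, so \eqref{eq:ev} is a quasi-isomorphism for $Y=N_!$.

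Write $N_*$ as a filtered colimit of perfect modules $X_\lambda$. The left hand side of \eqref{eq:ev} is then $\colim\hom_E(N_!,X_\lambda)$. Hence the canonical morphism $N_!\to N_*$ factors through some $X_\lambda$. Its image under $\rho$ is the identity of $N$.
\end{proof}

Choose an open book on $\Sigma$ with Weinstein pages \cite{Gi,HH}, and let $\Lambda\subset\Sigma$ be the core of a page. After a deformation, we may assume that the page is built from standard handles, with the critical ones attached last \cite{CE}. In particular, the Liouville vector field is linear and diagonal in a Darboux chart around each zero. Let $\Lambda_a$ be the finitely many open Legendrian cells of $\Lambda$, and let $D_a$ be their linking disks.

For a graded Weinstein filling $V$, set
\begin{align}
\cC\coloneqq\cW(V,\Lambda),\qquad D\coloneqq\bigoplus_aD_a,\qquad
\cD\coloneqq\thick D,\qquad B_V\coloneqq\dgend_\cC D.
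\end{align}
The category $\cC$ is generated by the $D_a$ and the cocores of $V$, it is smooth, and $\cC/\cD\simeq\cW(V)$ \cite[Theorem 1.13, Corollary 1.19, Theorem 1.20]{GPS2}. It is proper by \cite[Lemma 3.44]{GPS1}, since the complement of a neighborhood of a page is a contactization up to deformation.

\begin{proposition}\label{pr:sing}
If $\Sigma$ satisfies {\rm(a)}, then all morphism complexes of $\cW(V)$ are $\eps$-finite, and $\RW(V)\simeq\sing B_V$.
\end{proposition}

\begin{proof}
We first show that a real lift $\tilde\vartheta$ of the phase of $T\Lambda_a$ is bounded. Identify the tangent bundle of the page with $\xi$ by projecting along the Reeb field. The tangent spaces of $\Lambda_a$ are transported by the Liouville flow of the page, which carries each point of $\Lambda_a$ into a fixed compact part of $\Lambda_a$. It therefore suffices to bound the rotation along all Liouville trajectories.

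In each of the Darboux charts, the linearized flow preserves a constant Lagrangian subspace, so the rotation is bounded there by ($*$). Choose a smaller neighborhood of the zero inside each chart. A Lyapunov function grows at a definite rate outside the smaller neighborhoods, and hence by a definite amount during a passage from one of them to the boundary of its chart. Every trajectory thus splits into a bounded number of segments, each of which lies in a chart or has bounded duration. This proves the bound.

Let $L$ be a cocore. Wrap it by the flow in (a) to obtain Lagrangians $L_t$ for $t\in\bR$. Perturb this isotopy so that it meets $\Lambda$ at a discrete set of times, each time transversally at a single point of some $\Lambda_a$. We take the perturbation so small that the isotopy stays positive and cofinal in both directions, and that phases change by at most one.

By the wrapping exact triangle \cite[Theorem 1.10]{GPS2}, the cone of the continuation morphism across a crossing at $p\in\Lambda_a$ is $D_a[j]$ for some $j\in\bZ$. The crossing is a surgery in a chart around $p$ \cite[Proposition 1.11]{GPS2}, so $j$ is determined by the Maslov index of the two graded tangent spaces at $p$. Since the shift $[1]$ lowers phases by one, we get
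\[
j=\tilde\vartheta(T_p\Lambda_a)-\tilde\vartheta(T_p\partial L_t)+O(1).
\]
By (a) and the bound above,
\begin{align}\label{eq:shifts}
\eps j\to\mp\infty\quad\text{as }t\to\pm\infty.
\end{align}

As in the proof of \cite[Theorem 1.20]{GPS2}, applied to $V$ and to its opposite, cofinality gives
\begin{align}\label{eq:colim}
\colim_{t\to+\infty}\hom_\cC(L_t,K)\simeq\hom_\cW(L,K),\qquad
\colim_{t\to-\infty}\hom_\cC(K,L_t)\simeq\hom_\cW(K,L)
\end{align}
for $K\in\cC$. The successive cones in the first colimit are the finite-dimensional complexes $\hom_\cC(D_a,K)[1-j]$. By \eqref{eq:shifts}, $\hom_\cW(L,K)$ is $\eps$-finite, which proves the first assertion.

For $K=D$, both colimits in \eqref{eq:colim} vanish. Set $C_t\coloneqq\Cone(L_t\to L)$ for $t>0$ and $C_t\coloneqq\Cone(L\to L_t)[-1]$ for $t<0$. These objects lie in $\cD$, and
\[
\hom_\cC(L,D)\simeq\colim_{t\to+\infty}\hom_\cC(C_t,D),\qquad
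\hom_\cC(D,L)\simeq\colim_{t\to-\infty}\hom_\cC(D,C_t)
\]
as left and right $B_V$-modules respectively.

Write $\cC=\perf E$, where $E$ is the endomorphism algebra of the sum of the cocores and the $D_a$, and let $N\in\pseu B_V$. The summands of the complexes $N_!$ and $N_*$ indexed by $L$ are
\[
\colim_{t\to+\infty}N(C_t)\qquad\text{and}\qquad\lim_{t\to-\infty}N(C_t).
\]
Up to a shift by one, the successive cones are $N(D_a)[-j]$. By \eqref{eq:shifts}, the first summand is $\eps$-finite and the second is $(-\eps)$-finite. The summands indexed by the $D_a$ have finite-dimensional cohomology, and so does $E$. Lemma \ref{lm:algebraization} now shows that $\rho(\cC)$ split-generates $\pseu B_V$.

Since $\cC$ is smooth and proper, the main theorem of \cite[Section 4]{Ef} identifies $\sing B_V$ with the category of all perfect complexes on the formal punctured neighborhood of infinity of $\cC/\cD$, compatibly with the functors from $\cC$. The algebraizable part, which is $\RW(V)$, is by definition split-generated by the image of $\cC$. We have just shown that this is all of $\sing B_V$.
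\end{proof}

The next lemma will be used to present $\RW(V)$ as a quotient of $\cW(V)$.

\begin{lemma}\label{lm:tower}
Let $\cN\subset\cP(V)$ be a thick subcategory. Assume that a split-generator $X$ of $\cW(V)$ has a tower $X=X_0\leftarrow X_1\leftarrow\cdots$ with cones in $\cN$, such that for each $i$ one has $\Hom^i(X,X_m)=0$ for $m\gg0$. Then $\cN=\cP(V)$ and $\cW(V)/\cP(V)\simeq\RW(V)$.
\end{lemma}

\begin{proof}
For any $Y$, the complex $\hom(Y,X_m)$ has no cohomology in a given degree for $m\gg0$. The tower consists of isomorphisms in $\RW(V)$, so \eqref{eq:triangle} gives
\[
\colim_m\Hom^*_\cW(X_m,Y)\cong\Hom^*_{\RW}(X,Y).
\]
In particular, the colimit vanishes for $Y\in\cN$. Hence the tower is cofinal among morphisms to $X$ with cone in $\cN$, and the colimit also computes morphisms in $\cW(V)/\cN$. It follows that $\cW(V)/\cN\to\RW(V)$ is an equivalence. Since $\cP(V)$ vanishes in $\RW(V)$, it is contained in $\cN$.
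\end{proof}

\section{Independence of the filling}\label{sc:independence}

\begin{proposition}\label{pr:independence}
If $\Sigma$ satisfies {\rm(b)}, then $B_V\simeq B_{V'}$ for any graded Weinstein fillings $V$ and $V'$.
\end{proposition}

\begin{proof}
The completions of $V$ and $V'$ both contain the symplectization $S\Sigma$. Choose wrappings $D_a=D_a^0\leadsto D_a^1\leadsto\cdots$ which are supported in the upper half of $S\Sigma$ and cofinal in the complement of $\Lambda$. Cofinality depends only on the Legendrian isotopy at infinity. Subdivide the wrappings so that, in both fillings, $HF^0(D_a^{i+1},D_a^i)\cong H^0(D_a)=\bfk$ is spanned by the continuation element. After a perturbation, the $D_a^i$ are pairwise transverse, disjoint at infinity, and without triple points.

Let $\cO_V$ be the directed $A_\infty$-category with objects $D_a^i$, in which $\hom(D_a^i,D_b^j)$ is the Floer complex in $V$ if $i>j$, is $\bfk$ if the objects coincide, and is zero otherwise. By the construction of \cite[Section 3]{GPS1} and \cite[Section 2]{GPS2}, $B_V$ is the endomorphism algebra of $\bigoplus_aD_a^0$ in the localization of $\cO_V$ at the continuation elements. A quasi-isomorphism $\cO_V\to\cO_{V'}$ which is the identity on objects preserves these elements up to non-zero scalars. It is therefore enough to construct one.

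We first treat the subcategories $\cO_V^{\le m}$ on the finitely many objects with $i\le m$. By exactness, the areas of their polygons are bounded by a constant $T$ independent of the filling. Rescale $\alpha_1$ so that its graph in $S\Sigma$ lies below the Lagrangians, and choose $\alpha\le\alpha_1$ as in (b). Write $S\Sigma=(0,\infty)\times\Sigma$ with Liouville form $r\alpha$, and fix a generic cylindrical almost complex structure $J_0$ adapted to $\alpha$.

Choose consistent families $J$ of domain-dependent almost complex structures on $S\Sigma$, equal to $J_0$ outside a compact subset of $\{r>1\}$. For generic $J$, all non-constant polygons in $S\Sigma$ are regular, including those with interior negative punctures, because they all have corners in the region where $J$ can be varied. Choose also a generic extension $J_V$ of $J_0|_{\{r\ge1\}}$ to the completion of $V$. Let $J^R$ be equal to $J$ on $\{r\ge e^{-R}\}$, and to the image of $J_V$ under the Liouville flow for time $-R$ on the rest of the completion.

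We claim that the $J$-polygons in $S\Sigma$ of virtual dimension at most zero lie in a fixed compact subset of $S\Sigma$, and that so do the $J^R$-polygons of virtual dimension at most zero for all large $R$. The maximum principle prevents escape to $r=\infty$. If the claim fails, then SFT compactness \cite{BEHWZ} produces a building of genus zero whose top level, in $S\Sigma$, has negative punctures at orbits $\gamma_1,\ldots,\gamma_l$ with $l\ge1$. Their periods are at most $T$. By Stokes' theorem, the top level has no non-constant component without boundary and no non-constant disk without corners. It is thus a tree of punctured polygons.

If $\eps=1$, the sum of the virtual dimensions of these polygons is at most $-\sum_i|\gamma_i|<0$, contradicting regularity.

If $\eps=-1$, consider the tree of punctured spheres capping $\gamma_1$. It contains a finite energy plane for $J_0$ or $J_V$. This plane covers a somewhere injective plane, asymptotic to an orbit $\gamma$ of period at most $T$. Since the grading extends over $V$, the index of the latter plane is $|\gamma|<0$, contradicting genericity. The claim is proved.

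For large $R$, the rigid $J^R$-polygons are therefore exactly the rigid $J$-polygons in $S\Sigma$, with the same signs. They are regular, and there are none of negative dimension. A small perturbation making the remaining moduli spaces regular does not change their counts. The same holds for $V'$. By independence of Floer data \cite[Section 10]{Se}, we obtain a quasi-isomorphism $\cO_V^{\le m}\simeq\cO_{V'}^{\le m}$ which is the identity on objects.

It remains to make these compatible as $m$ grows. Replace $\cO_V$ and $\cO_{V'}$ by strictly unital minimal models. Let $Z_m$ be the non-empty set of strictly unital $A_\infty$-isomorphisms $\cO_V^{\le m}\to\cO_{V'}^{\le m}$ fixing the objects. By directedness, such an isomorphism consists of finitely many multilinear maps between finite-dimensional spaces. Hence $Z_m$ is a torsor under the linear algebraic group $\Gamma_m$ of such automorphisms of $\cO_V^{\le m}$.

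As $\bfk$ is algebraically closed, the images of $\Gamma_{m'}\to\Gamma_m$ for $m'\ge m$ form a decreasing sequence of closed subgroups, which stabilizes. The images of $Z_{m'}\to Z_m$ are nested orbits of these subgroups, and stabilize too. The inverse system $(Z_m)$ thus satisfies the Mittag-Leffler condition, so its limit is non-empty.
\end{proof}

Propositions \ref{pr:sing} and \ref{pr:independence} prove the first assertion of Theorem \ref{th:invariance}.

\section{Links of terminal singularities}\label{sc:terminal}

\begin{proposition}\label{pr:terminal}
The link of an isolated Gorenstein terminal singularity of dimension $d\ge3$ is uniformly index-definite of sign $+1$.
\end{proposition}

\begin{proof}
A generator $\Omega$ of the canonical sheaf gives a grading of the link $\Sigma$. It is the only one, since $H^1(\Sigma;\bZ)=0$ for a rational singularity.

By \cite[Theorem 1.1]{Mc}, the supremum over contact forms of the minimal lower SFT index of closed Reeb orbits is twice the minimal discrepancy, which is positive. So all closed orbits of some contact form have positive lower SFT index. This index is lower semicontinuous, and equals $|\gamma|$ for a nondegenerate orbit. Small nondegenerate perturbations of that form therefore give (b).

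For (a), take a resolution whose exceptional locus is a simple normal crossing divisor $\bigcup E_i$, and let $a_i>0$ be the order of $\Omega$ along $E_i$. We use the following model from \cite[Section 5]{Mc}. After a deformation, each $E_i$ has a tubular neighborhood $U_i$ with a function $r_i\colon U_i\to[0,\delta)$. These functions generate commuting Hamiltonian actions of $\bR/\bZ$, which preserve the intersections of the neighborhoods and rotate the normal disks counterclockwise, with generators $Y_i$. The link is contactomorphic to a compact hypersurface
\[
\Sigma=\Bigl\{\sum_iq(r_i)=c\Bigr\}
\]
disjoint from $\bigcup E_i$, where $q$ is non-increasing and vanishes near $[\delta',\delta)$ for some $\delta'<\delta$. Its Reeb field is a positive multiple of
\[
Y\coloneqq\sum_ib_iY_i,\qquad b_i\coloneqq-q'(r_i)\ge0.
\]

The flow $\varphi_t$ of $Y$ induces the linearized Reeb flow on $T\Sigma/\bR Y\cong\xi$, up to a bi-Lipschitz change of time. Replacing $\ell\subset\xi$ by $\ell\oplus\bR Y$, we may compute rotations in the tangent bundle of the resolution, using $\varphi_t$ and the phase of $\Omega$.

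Fix $x\in\Sigma$, and let $I$ be the set of $i$ with $x\in U_i$ and $r_i(x)\le\delta'$. Near the orbit of $x$, the map $\varphi_t$ moves a point $y$ by the element $t\,b(y)$ of the torus $(\bR/\bZ)^I$. Writing $g_t$ for the action of $t\,b(x)$, we get
\[
d_x\varphi_t=d_xg_t\circ(1+tS),\qquad S\coloneqq-\sum_{i\in I}q''(r_i)\,dr_i\otimes Y_i.
\]
The vectors $Y_i(x)$ span an isotropic subspace, and $S$ vanishes on any Lagrangian subspace $\ell_0$ containing it. By ($*$), the rotation of $d\varphi_t\ell$ differs from that of $dg_t\ell_0$ by a bounded amount.

The $i$-th circle of the torus has rotation $2(a_i+1)$, since $\Omega$ is of the form $z_1^{a_i}dz_1\wedge\cdots\wedge dz_d$ near a general point of $E_i=\{z_1=0\}$. Hence the circle-valued function
\[
(g,\ell)\mapsto\vartheta(dg\,\ell)-\vartheta(\ell)-2\sum_{i\in I}(a_i+1)g_i
\]
has a continuous real lift vanishing at $g=0$. This lift is bounded over the compact invariant set $\Sigma\cap\bigcap_{i\in I}\{r_i\le\delta'\}$. Consequently
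\[
\rot(d\varphi_t\ell)_{0\le t\le T}=2T\sum_i(a_i+1)b_i(x)+O(1)
\]
uniformly in $x$ and $\ell$. The sum has a positive lower bound, because $Y$ does not vanish on $\Sigma$. This proves (a), and completes the proof of Theorem \ref{th:invariance}.
\end{proof}

\section{Double suspensions of isolated singularities}\label{sc:suspension}

Let $f$ be as in Theorem \ref{th:cluster}, and set $d\coloneqq n+1$. The singularity $f+z^2+w^2=0$ is terminal. Indeed, its section by $n-1\ge1$ general hyperplanes in the variables of $f$ is a Du Val singularity of type $A$, and an isolated Gorenstein singularity with a canonical hyperplane section is terminal by inversion of adjunction \cite[Theorem 5.50]{KM}. By Theorem \ref{th:invariance}, it suffices to prove Theorem \ref{th:cluster} for the Milnor fiber $M$. By Propositions \ref{pr:sing} and \ref{pr:terminal}, the morphism complexes of $\cW(M)$ are $(+1)$-finite.

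Write $\cF(f)=\perf\scrA$, where $\scrA$ is a dg model of the directed algebra of a distinguished basis of vanishing cycles. Let $\theta$ be the inverse of the bimodule $\scrA^\vee[-n]$, and set
\begin{align}
\scrB\coloneqq\scrA\oplus\scrA^\vee[-d],\qquad
\Pi\coloneqq\bigoplus_{m\ge0}\theta^{\otimes_\scrA m}.
\end{align}
These are the trivial extension algebra and the $d$-Calabi--Yau completion. The algebra $\Pi$ is smooth and $d$-Calabi--Yau \cite{Ke2}. By \cite[Corollary 6.5]{Se2}, $\scrB$ is the endomorphism algebra of the sum of the vanishing cycles $S_1,\ldots,S_\mu$ in $M$.

The cluster category $C_n(\cF(f))$ is the completion of the dg orbit category \cite{Ke1} of $\perf\scrA$ under $\theta$. The latter is obtained from the category with morphism complexes $\bigoplus_{m\ge0}\hom(X,\theta^mY)$ by inverting the tautological morphisms $\theta X\to X$. These complexes are the morphism complexes of the induced $\Pi$-modules, and the cone of $\theta X\to X$ is $X$ with $\Pi$ acting through $\scrA$. Thus
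\begin{align}\label{eq:orbit}
C_n(\cF(f))\simeq\perf\Pi/\thick\scrA.
\end{align}

We follow \cite[Section 2]{LU} in comparing both sides through $\scrB$. The Koszul duality assumed there will be deduced from the following lemma.

\begin{lemma}\label{lm:Koszul}
Let $Q$ be a smooth, $d$-Calabi--Yau and $(+1)$-finite dg algebra. Let $I$ be a dg ideal such that $A\coloneqq Q/I$ is smooth. Assume that there are subcomplexes $\Omega^l\subset Q$ with finite-dimensional cohomology such that $I^m=\bigoplus_{l\ge m}\Omega^l$ for all $m\ge0$. Then
\[
\rho=\hom_Q(A,-)\colon\perf Q\to\pseu\dgend_QA
\]
is an equivalence. Moreover, the tower $Q\leftarrow I\leftarrow I^2\leftarrow\cdots$ has cones in $\thick A$, and the top degree of $H^*(I^m)$ tends to $-\infty$.
\end{lemma}

\begin{proof}
The assertion on degrees follows from the direct sum decomposition and the $(+1)$-finiteness of $Q$. Over a smooth algebra, modules with finite-dimensional cohomology are perfect. Hence $A\in\perf Q$, and the $A$-bimodule $I^m/I^{m+1}\cong\Omega^m$ and its dual are perfect right $A$-modules. They therefore lie in $\thick A\subset\perf Q$, and so do $Q_m\coloneqq Q/I^m$ and $Q_m^\vee$.

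Over a smooth algebra, $\hom(Y,Z)$ is obtained from $\hom_\bfk(Y,Z)$ by a fixed finite sequence of shifts, cones and retracts. Its cohomology thus lies within a bounded distance of the degrees of the cohomology of $\hom_\bfk(Y,Z)$. Applying this to $\hom_Q(I^m,A)$ gives
\begin{align}\label{eq:approx}
\hom_Q(Q,A)\simeq\colim_m\hom_Q(Q_m,A).
\end{align}
Set $B\coloneqq\dgend_QA$. For $X\in\perf Q$, the map
\[
\hom_Q(X,Y)\to\hom_{B^{\mathrm{op}}}(\hom_Q(Y,A),\hom_Q(X,A))
\]
is a quasi-isomorphism for $Y=A$, and hence for $Y=Q_m$. By \eqref{eq:approx}, it is also one for $Y=Q\simeq\lim Q_m$. The Calabi--Yau property gives a natural isomorphism $\rho Y\simeq\hom_Q(Y,A)^\vee[-d]$ for perfect $Y$. So $\rho$ takes values in $\pseu B$ and is fully faithful.

Let $N\in\pseu B$. We have $\rho Q\simeq\rho(Q^\vee)[-d]\simeq\colim\rho(Q_m^\vee)[-d]$. Together with \eqref{eq:approx}, this gives
\[
N_!\simeq\colim_mN(Q_m),\qquad N_*\simeq\lim_mN(Q_m^\vee)[d].
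\]
Up to a fixed shift, the successive cones are $\hom_A(\Omega^m,N)$ and $\hom_A((\Omega^m)^\vee,N)$, where $N$ is restricted along $A\to B$. These have finite-dimensional cohomology. Since $A$ is smooth, their degrees tend to $+\infty$ and $-\infty$ respectively. Thus $N_!$ is $(-1)$-finite and $N_*$ is $(+1)$-finite. By Lemma \ref{lm:algebraization}, $N$ is a summand of an object in the image of $\rho$, and this image is closed under summands.
\end{proof}

\begin{proposition}\label{pr:Milnor}
One has $\cW(M)\simeq\pseu\scrB$.
\end{proposition}

\begin{proof}
Let $g$ be a Morsification of $f+z^2$, with Milnor fiber $P$ and associated Liouville sector $X$. Up to deformation, $M=\{g+w^2=c\}$ for a regular value $c$. The projection to $w$ is the Lefschetz fibration obtained from $g$ by a double cover of the base, and the $S_j$ are matching spheres joining opposite critical values \cite[Section 6]{Se2}.

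Cutting the base along a line through $w=0$ splits $M$ into two copies of $X$, exchanged by $w\mapsto-w$. On the common collar $P\times T^*[0,1]$, this involution is the identity of $P$ times a rotation. With a suitable grading, it induces the identity of $\cW(P\times T^*[0,1])\simeq\cW(P)$. By \cite[Theorem 1.28]{GPS2}, $\cW(M)$ is therefore the pushout of two copies of the same functor $\cW(P)\to\cW(X)$.

The category $\cW(X)$ is smooth and proper, with a full exceptional collection of thimbles $L_1,\ldots,L_\mu$ \cite[Corollary 1.17]{GPS2}. We take their vanishing paths to run away from the matching paths. Then, in either copy of $X$, $L_i$ meets $S_j$ transversally in $\delta_{ij}$ points. The image of $\cW(P)$ split-generates $\cW(X)$, since by stop removal the quotient is the wrapped Fukaya category of a ball.

Let $R$ be the endomorphism algebra of a split-generator of $\cW(P)$, and let $A$ be that of its image in $\cW(X)$. Take $R$ cofibrant and $A$ semifree over $R$. Then
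\[
\cW(M)\simeq\perf Q,\qquad Q\coloneqq A\amalg_RA.
\]
Let $i_\pm\colon A\to Q$ be the inclusions, and let $I$ be the kernel of the folding map $Q\to A$.

We use the description of free products by noncommutative differential forms from \cite[Section 1]{CQ}. Set
\[
\Omega^m\coloneqq A\otimes_R(A/R)^{\otimes_Rm},\qquad
p\coloneqq\tfrac12(i_++i_-),\qquad q\coloneqq\tfrac12(i_+-i_-).
\]
The map
\[
\bigoplus_{m\ge0}\Omega^m\to Q,\qquad
a_0\,\delta a_1\cdots\delta a_m\mapsto p(a_0)q(a_1)\cdots q(a_m)
\]
is an isomorphism of algebras for the Fedosov product $\omega\circ\eta=\omega\eta-(-1)^m\delta\omega\,\delta\eta$, where $\omega\in\Omega^m$. Its inverse sends $i_\pm(a)$ to $a\pm\delta a$, and it identifies $\bigoplus_{l\ge m}\Omega^l$ with $I^m$. These formulas hold relative to $R$ and commute with the internal differential, because $p$ and $q$ are chain maps of $R$-bimodules and $q(R)=0$.

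As $R$ is smooth and $A$ is proper, $A$ is a perfect $R$-module on either side. Since $\Omega^{m+1}\simeq\Cone(\Omega^m\to\Omega^m\otimes_RA)$, each $\Omega^m$ has finite-dimensional cohomology. Lemma \ref{lm:Koszul} thus applies to $Q$. It remains to show that $\thick A\subset\perf Q$ is split-generated by the $S_j$, for then $\dgend_QA$ is Morita equivalent to $\scrB$.

Let $T_1,\ldots,T_\mu\in\perf A$ be the exceptional collection dual to $(L_i)$. A $Q$-module is a pair of $A$-modules with an isomorphism between their restrictions to $R$. By the count of intersection points, both $A$-modules underlying $S_j$ are shifts of $T_j$. The shifts agree, because the underlying complexes do, and we regrade $S_j$ to make them zero. Since $T_j$ is exceptional, the Mayer--Vietoris sequence for endomorphisms contains
\[
\bfk=H^0(S^d)\hookrightarrow\bfk\oplus\bfk\to\End^0_R(T_j)\to H^1(S^d)=0.
\]
Hence $\End^0_R(T_j)=\bfk$. The gluing isomorphism is then a scalar, which can be absorbed into an automorphism of one copy of $T_j$. It follows that $S_j$ is the restriction of $T_j$ along the folding map. As the $T_j$ generate $\perf A$, the proposition is proved.
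\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cluster}]
Regard $\scrA$ as a $\scrB$-module through the projection. The normalized bar resolution relative to $\scrA$ gives
\[
\hom_\scrB(\scrA,\scrA)\simeq\prod_{m\ge0}\hom_\scrA\bigl((\scrA^\vee[-n])^{\otimes_\scrA m},\scrA\bigr)\simeq\prod_{m\ge0}\theta^{\otimes_\scrA m}.
\]
By Proposition \ref{pr:Milnor}, this is a morphism complex of $\cW(M)$, and hence is $(+1)$-finite. So $\Pi$ is $(+1)$-finite, and Lemma \ref{lm:Koszul} applies to $\Pi$ and the ideal $I$ generated by $\theta$.

The resolution $\theta\otimes_\scrA\Pi\to\Pi$ of $\scrA$ shows that $\dgend_\Pi\scrA$, graded by tensor length, has cohomology only in weights $0$ and $-1$. The two components are $\scrA$ and $\theta^{-1}[-1]=\scrA^\vee[-d]$, so $\dgend_\Pi\scrA\simeq\scrB$. Consequently
\[
\perf\Pi\simeq\pseu\scrB\simeq\cW(M).
\]
Lemma \ref{lm:tower}, applied to the tower $(I^m)$ and $\cN=\thick\scrA$, together with \eqref{eq:orbit} gives $\RW(M)\simeq C_n(\cF(f))$. Finally, $\RW(V)\simeq\RW(M)$ by Theorem \ref{th:invariance}.
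\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:mirror}]
In (1), the description of $\RW(V)$ follows from Theorem \ref{th:cluster} and the second equivalence in \eqref{eq:LU}, which rests on \cite{FU}. In (2), it is proved for the Milnor fiber in \cite[Sections 3 and 4]{LU}, using \cite[Corollary 1.4]{GGV}, and Theorem \ref{th:invariance} transfers it to $V$.

In both cases, $[2]$ is the twist by a character of a finite group, so $[h]\simeq\mathrm{id}$ on $\RW(V)$ for some $h>0$. Let $X$ split-generate $\cW(V)$. Since $\hom_\cW(X,X)$ is $(+1)$-finite, \eqref{eq:triangle} shows that $\Hom^i_\cW(X,X)\to\Hom^i_{\RW}(X,X)$ is bijective for $i\ll0$. After replacing $h$ by a multiple, we can thus lift an isomorphism $X[h]\to X$ in $\RW(V)$ to a morphism in $\cW(V)$.

Its cone $Z$ vanishes in $\RW(V)$. By \eqref{eq:triangle}, $\hom_\cW(X,Z)$ is both $(+1)$-finite and $(-1)$-finite, so $Z\in\cP(V)$. Now apply Lemma \ref{lm:tower} to $X_m\coloneqq X[mh]$.
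\end{proof}

\section{Wrapped Fukaya categories of fillings}\label{sc:wrapped}

\subsection{}
We prove Theorem \ref{th:wrapped}(1). The unit cotangent bundle of $S^d$ is the link in Theorem \ref{th:cluster} for $f=x_1^2+\cdots+x_n^2$ with $n=d-1$. Hence
\[
\RW(V)\simeq\perf\bfk[u^{\pm1}],
\]
where $\bfk[u]$ is the free associative algebra on a generator of degree $1-d$.

Let $L$ be the sum of the cocores of $V$, which we take to be pairwise disjoint disks, and set $H\coloneqq\End^*_\cW(L)$. By its construction in \cite{GGV}, the first map in \eqref{eq:triangle} factors through the continuation map between the Floer complexes of small negative and positive pushoffs. These complexes vanish for distinct cocores. For a single cocore, the map is $H^*_c(\bR^d)\to H^*(\bR^d)$, which is zero. Therefore $H$ is a subalgebra of $\End^*_{\RW}(L)$, and
\begin{align}\label{eq:half}
\dim H^i+\dim H^{d-1-i}=\dim\End^i_{\RW}(L)\qquad\text{for all }i.
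\end{align}

Since $\bfk[u^{\pm1}]$ is a graded division algebra, $\End^*_{\RW}(L)$ is the endomorphism algebra of a graded free right module $U=U_0\otimes\bfk[u^{\pm1}]$ of finite rank. The submodule $U'\coloneqq H\cdot U_0\cdot\bfk[u]$ contains $U_0$ and is bounded above in degree, because $H$ is $(+1)$-finite. It is thus a graded free $\bfk[u]$-module of the same rank, and
\[
H\subset H'\coloneqq\End^*_{\bfk[u]}(U').
\]
As $u^{-1}$ has degree $d-1$, the identity \eqref{eq:half} also holds for $H'$; one checks this on each pair of transposed matrix entries in a homogeneous basis of $U'$. It follows that $H=H'$.

A rank one idempotent of $H'$ now cuts out a split-generator of $\cW(V)$ whose cohomological endomorphism algebra is $\bfk[u]$. A dg algebra with free cohomology algebra is formal, so $\cW(V)\simeq\perf\bfk[u]$. This holds for every Weinstein filling, including the disk cotangent bundle.

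\subsection{}
We prove Theorem \ref{th:wrapped}(2). That the two links are diffeomorphic was observed by Milnor \cite{Mi}; we need to compare their graded contact structures.

The weight systems are $(9,2,1;18)$ and $(5,3,1;15)$. In both cases the circle acts freely on the link, and the quotient is a smooth curve $C$ on which $\cO(1)$ has degree one. The residue form gives an isomorphism $K_C\cong\cO(6)$, so $C$ has genus four. The graded link is the circle bundle of $\cO(-1)$, with the grading determined by this isomorphism.

The space $H^0(\cO(3))$ has the basis $\{yz,z^3\}$ in the first case and $\{y,z^3\}$ in the second. Both theta characteristics $\cO(3)$ are thus even. For even $r$ and genus at least two, the moduli space of $r$-spin curves has two connected components, distinguished by this parity \cite{Ja}. The two $6$-spin curves are therefore connected by a path, and Gray stability gives a graded contactomorphism of the links.

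\subsection{}
The circle action is a Reeb flow, and the residue form has weight $-6$. The rotation over one period is thus $-12$, which gives (a) with $\eps=-1$. After a small Morse--Bott perturbation, the closed orbits of bounded period arise from $m$-fold fibers with $m\ge1$, and satisfy $|\CZ(\gamma)+12m|\le1$. This gives (b). By Theorem \ref{th:invariance}, the Rabinowitz Fukaya categories of the two Milnor fibers are equivalent.

The same estimate shows that, for either Milnor fiber $M$, non-constant orbits contribute to symplectic cohomology only in degrees at least $12$. Hence
\[
HH^2(\cW(M))\cong SH^2(M)\cong H^2(M;\bfk).
\]
The dimension of this space is the Milnor number, which is $136$ in the first case and $112$ in the second. So the wrapped Fukaya categories are not equivalent.

\begin{thebibliography}{BEHWZ}

\bibitem[BJK]{BJK} H.~Bae, W.~Jeong, and J.~Kim, \emph{Cluster categories from Fukaya categories}, arXiv:2209.09442.

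\bibitem[BKK]{BKK} H.~Bae, J.~Kang, and S.~Kim, \emph{Rabinowitz Floer homology for Legendrian submanifolds in prequantization bundles}, arXiv:2606.31674.

\bibitem[BEHWZ]{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki, and E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. \textbf{7} (2003).

\bibitem[CE]{CE} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc. Colloq. Publ., vol.~59, 2012.

\bibitem[CFO]{CFO} K.~Cieliebak, U.~Frauenfelder, and A.~Oancea, \emph{Rabinowitz Floer homology and symplectic homology}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{43} (2010).

\bibitem[CO]{CO} K.~Cieliebak and A.~Oancea, \emph{Symplectic homology and the Eilenberg--Steenrod axioms}, Algebr. Geom. Topol. \textbf{18} (2018).

\bibitem[CQ]{CQ} J.~Cuntz and D.~Quillen, \emph{Algebra extensions and nonsingularity}, J. Amer. Math. Soc. \textbf{8} (1995).

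\bibitem[Ef]{Ef} A.~I. Efimov, \emph{Categorical formal punctured neighborhood of infinity, I}, arXiv:1711.00756.

\bibitem[FU]{FU} M.~Futaki and K.~Ueda, \emph{Homological mirror symmetry for Brieskorn--Pham singularities}, Selecta Math. \textbf{17} (2011).

\bibitem[Ga]{Ga} S.~Ganatra, \emph{Symplectic cohomology and duality for the wrapped Fukaya category}, arXiv:1304.7312.

\bibitem[GGV]{GGV} S.~Ganatra, Y.~Gao, and S.~Venkatesh, \emph{Rabinowitz Fukaya categories and the categorical formal punctured neighborhood of infinity}, arXiv:2212.14863.

\bibitem[GPS1]{GPS1} S.~Ganatra, J.~Pardon, and V.~Shende, \emph{Covariantly functorial wrapped Floer theory on Liouville sectors}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{131} (2020).

\bibitem[GPS2]{GPS2} S.~Ganatra, J.~Pardon, and V.~Shende, \emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. \textbf{37} (2024).

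\bibitem[GG]{GG} Y.~Gao and Z.~Gao, \emph{Koszul duality for boundary categories}, arXiv:2611.02080.

\bibitem[Gi]{Gi} E.~Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proceedings of the ICM (Beijing, 2002), vol.~II.

\bibitem[HH]{HH} K.~Honda and Y.~Huang, \emph{Convex hypersurface theory in contact topology}, arXiv:1907.06025.

\bibitem[Ja]{Ja} T.~J. Jarvis, \emph{Geometry of the moduli of higher spin curves}, Internat. J. Math. \textbf{11} (2000).

\bibitem[JKS]{JKS} B.~T. Jensen, A.~D. King, and X.~Su, \emph{A categorification of Grassmannian cluster algebras}, Proc. Lond. Math. Soc. \textbf{113} (2016).

\bibitem[Ke1]{Ke1} B.~Keller, \emph{On triangulated orbit categories}, Doc. Math. \textbf{10} (2005).

\bibitem[Ke2]{Ke2} B.~Keller, \emph{Deformed Calabi--Yau completions}, J. Reine Angew. Math. \textbf{654} (2011).

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

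\bibitem[La]{La} O.~Lazarev, \emph{Contact manifolds with flexible fillings}, Geom. Funct. Anal. \textbf{30} (2020).

\bibitem[LU1]{LU1} Y.~Lekili and K.~Ueda, \emph{Homological mirror symmetry for Milnor fibers of simple singularities}, Algebr. Geom. \textbf{8} (2021).

\bibitem[LU2]{LU} Y.~Lekili and K.~Ueda, \emph{Rabinowitz Fukaya categories as cluster categories}, arXiv:2406.15915.

\bibitem[Li]{Li} Y.~Li, \emph{Nonexistence of exact Lagrangian tori in affine conic bundles over $\bC^n$}, arXiv:2104.10050.

\bibitem[Mc]{Mc} M.~McLean, \emph{Reeb orbits and the minimal discrepancy of an isolated singularity}, Invent. Math. \textbf{204} (2016).

\bibitem[Mi]{Mi} J.~Milnor, \emph{On the $3$-dimensional Brieskorn manifolds $M(p,q,r)$}, Knots, groups, and $3$-manifolds, Ann. of Math. Stud., vol.~84, 1975.

\bibitem[Se1]{Se} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

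\bibitem[Se2]{Se2} P.~Seidel, \emph{Suspending Lefschetz fibrations, with an application to local mirror symmetry}, Comm. Math. Phys. \textbf{297} (2010).

\end{thebibliography}

\end{document}
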